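# Exact Gravitational Duals from Equations of State: Uniqueness, Convergence and the False-Vacuum Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of the scalar potential of five-dimensional Einstein-scalar gravity from the equation of state of the dual theory. Existing methods are approximate and leave open whether the answer is unique. We show that the linear response of the equation of state to the potential is a Volterra operator of the second kind. This yields a reconstruction that needs no initial guess and converges faster than any power of the resolution, on the range of fields probed by the thermal branch connected to the ultraviolet. On this range the potential is unique and depends stably on the data, whatever the hierarchy of scales or the order of the phase transition. Analytic potentials are recovered exactly everywhere, including beyond a false vacuum. For potentials that are only smooth we find an exact degeneracy: every sufficiently small deformation of the false-vacuum barrier can be compensated so that both thermal branches are unchanged, outside an arbitrarily short tail at the true vacuum.

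## 1 Introduction

In holography [1], the equilibrium states of a strongly coupled gauge theory are black branes, and its equation of state $S(T)$ follows from their horizon data. To model a given theory one must run this calculation backwards and find the gravitational action from $S(T)$. For Einstein-Klein-Gordon (EKG) models the unknown is a single function, the potential $V(\phi)$.

Approximate relations between $V$ and $S(T)$ are known in the adiabatic limit [2] and in a large number of dimensions [3]. Bea et al. [4] attacked the full problem with physics-informed neural networks (PINNs). Jimenez et al. [5] extended that method to large hierarchies and to the false vacua studied in [6, 7]. For a potential close to developing a false vacuum they report a root-mean-square error of 1.84%. When a false vacuum is present, the error is 0.08% before it and 40.45% beyond it. They also point out that uniqueness is not guaranteed.

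Two later works are close to ours. Buchel [8] applied PINNs to the $\mathcal N=2^*$ model, found that a good thermodynamic fit need not give an accurate potential, and extracted the cubic and quartic couplings from the high-temperature expansion. Kim [9] inverted the phase boundary of a probe superconductor with a Jacobian obtained from a Green's identity, and observed numerically that the coupling function is poorly fixed where no horizon lies. To our knowledge, no uniqueness or convergence theorem is available for the EKG problem.

We prove three results.

1. The high-temperature expansion fixes every Taylor coefficient of $V$ through a recursion that never degenerates (Theorem 1). Analytic potentials, including the benchmarks of [5], are therefore recovered exactly on their whole range.
2. Without analyticity, an explicit Newton scheme converges to $V$ on the range covered by the first thermal branch. There $V$ is unique and obeys an error bound in terms of the data (Theorem 2).
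3. Without analyticity, the barrier beyond a false vacuum is not determined, even by exact data on both branches that stop arbitrarily close to the true vacuum (Theorem 3).

Section 2 sets up the model. Section 3 derives the response formula and describes the procedure. Section 4 states and proves the theorems, and Section 5 discusses their scope. The work is entirely analytical.

## 2 Holographic model

### 2.1 The potential

We use the conventions of [5], with Lagrangian $\frac14R-\frac12(\nabla\phi)^2-V(\phi)$. A potential is *admissible* if it is smooth and negative on the range of interest $[0,\phi_{\rm last}]$ and has the Taylor expansion

$$V\sim-3-\tfrac12m\Delta\,\phi^2+\sum_{n\ge3}V_n\phi^n,\qquad m\equiv4-\Delta,\qquad 2<\Delta<4. \tag{2.1}$$

The dimension $\Delta$ is taken as known. The benchmarks of [5] have $\Delta=3$ and

$$V=-\tfrac43W^2+\tfrac12W'^2,\qquad W=-\frac32-\frac{\phi^2}2-\frac{\phi^4}{4\phi_M^2}+\frac{\phi^6}{10}. \tag{2.2}$$

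For $\phi_M=0.8$ the potential decreases monotonically to the true vacuum at $\phi_{\rm last}$. For $\phi_M=0.55$ it first passes through a local minimum $\phi_{\rm FV}$, the false vacuum, and then over a barrier.

### 2.2 The direct problem

For $ds^2=-A\,dt^2+\Sigma^2d\mathbf x^2+2\,dt\,dr$, the EKG equations are

$$\begin{aligned}
&\Sigma_{rr}=-\tfrac23\Sigma\phi_r^2,\qquad(\Sigma^3A_r)_r=-\tfrac83\Sigma^3V,\qquad(\Sigma^3A\phi_r)_r=\Sigma^3V',\\
&A_r\Sigma_r/\Sigma+2A\Sigma_r^2/\Sigma^2-\tfrac23A\phi_r^2=-\tfrac43V .
\end{aligned}\tag{2.3}$$

Regular branes are labelled by the horizon value $\varphi\equiv\phi_H$. We call a brane a *state* if $\phi_r<0$ on and outside the horizon, and $A\sim r^2$, $\Sigma\sim r$, $\phi\sim\Lambda r^{-m}$ with $\Lambda>0$. In units $\Lambda=1$, its temperature and entropy density are $T=A_r(r_H)/4\pi$ and $S=\pi\Sigma_H^3$.

The *first branch* is the maximal interval $0<\varphi<\phi_1$ consisting of states. It may contain metastable and unstable states, and neither $T$ nor $S$ need be monotonic along it. With a false vacuum there is also a second branch $\phi_c<\varphi<\phi_{\rm last}$, separated from the first by a gap [5, 6].

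### 2.3 The inverse problem

We describe the equation of state by the curve

$$\gamma=(\ell,\theta),\qquad\ell=(\pi/S)^{m/3},\qquad\theta=-\tfrac13\log\frac{S}{\pi^4T^3}. \tag{2.4}$$

It starts at the origin, which corresponds to $T=\infty$. The data consist of this curve with its points in order, but without the labels $\varphi$. We assume that the data come from some admissible potential, and we wish to find it.

## 3 Methodology

### 3.1 Background

Our approach is Newton's method with smoothing, in the tradition of Nash and Moser [10]. We pass from linear to nonlinear stability by interpolation, as in [11]. We write $\|\cdot\|_k$ for the $C^k$ norm and use three standard facts.

**Interpolation.** On a fixed interval, $\|f\|_j\le C\|f\|_0^{1-j/k}\|f\|_k^{j/k}$ for $j\le k$.

**Chebyshev approximation.** Let $\Pi_d$ denote interpolation of degree $d\ge6$ at the Chebyshev nodes of $[0,b_0]$. Let $q$ be smooth on $[0,b]$, with $b_0\le b$. The Markov, Lebesgue and Jackson inequalities [12] give

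$$\|\Pi_df\|_6\le Cb_0^{-6}d^{13}\|f\|_0,\qquad\|\Pi_dq-q\|_6\le C_kd^{-k}\quad\text{for all }k. \tag{3.1}$$

The constants are independent of $b_0$. For the second bound, subtract the Taylor polynomial of degree five before rescaling the interval.

**Nash-Moser theorem** ([10], Theorem III.1.1.3). If the derivative of a smooth tame map between tame Fréchet spaces has a smooth tame family of right inverses, then near each point the map has a smooth tame right inverse.

### 3.2 Einstein-Klein-Gordon equations

We use a variant of the phase variables of [13]:

$$x=\log\frac{\Sigma}{\Sigma_H},\quad\beta=-\phi_x,\quad h=Ax_r^2,\quad w=x_r(A_r-2Ax_r),\quad p=\frac hw .$$

Set $v=-\frac43V$ and $g=3V'/4V$. Eqs. (2.3) have the first integral $\Sigma^3(A_r-2Ax_r)=4TS$, and they give

$$w+4h=v+\tfrac23\beta^2h,\qquad h_x=v-(4+\tfrac23\beta^2)h,\qquad w_x=-(4+\tfrac23\beta^2)w, \tag{3.2}$$

$$\phi_x=-\beta,\qquad p_x=\frac vw=1+(4-\tfrac23\beta^2)p,\qquad(p\beta)_x=g(\phi)\,p_x. \tag{3.3}$$

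At the horizon $x=h=p=0$, $w=v$ and $\beta=g$. By (3.3), $\beta$ is a weighted average of $g$ along the solution. The first integral and the boundary conditions give

$$\ell=\lim_{x\to\infty}e^{mx}\phi,\qquad\theta=\lim_{x\to\infty}\log\left(e^{4x}w/4\right). \tag{3.4}$$

**Lemma 1.** *For admissible $V$ we have $\phi_1>0$. Fix $b<\phi_1$ and $j\ge2$. Consider potentials in a small $C^{j+4}[0,b]$ neighbourhood of $V$ that agree with (2.1) to second order. All their branes with $0<\varphi\le b$ are states. The functions*

$$e^{mx}\phi/\varphi,\qquad e^{mx}\beta/\varphi,\qquad e^{4x}w$$

*lie between positive constants and converge exponentially as $x\to\infty$, uniformly over these branes. As elements of $C[0,\infty]$ they are $C^j$ functions of $\varphi\in[0,b]$ and of the potential, with bounded derivatives. The same is therefore true of $\gamma$. As $\varphi\to0$,*

$$\frac\phi\varphi\to\psi(x)=e^{-mx}y(x),\qquad y={}_2F_1\!\left(\tfrac m4,\tfrac m4;1;1-e^{-4x}\right),\qquad\frac\ell\varphi\to c=\frac{\Gamma(1-m/2)}{\Gamma(1-m/4)^2}. \tag{3.5}$$

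*Proof.* Write $g=\frac14m\Delta\phi+\phi^2g_2(\phi)$, with $g_2\in C^{j+1}$. In the variables $(\phi/\varphi,\beta/\varphi,p)$ the system (3.3) is then regular at $\varphi=0$.

Near the horizon we write it as

$$\frac{p(x)}x=\int_0^1p_x(tx)\,dt,\qquad\beta(x)=\frac{\int_0^1(g\,p_x)(tx)\,dt}{\int_0^1p_x(tx)\,dt},$$

with $\phi$ and $p_x$ expressed through (3.3). As a map of $(p/x,\beta/\varphi)$ on $[0,x_0]$, this has Lipschitz constant $O(x_0)$, so it is a contraction for small $x_0$. Rescaling the interval makes $x_0$ a parameter. Hence the solution is jointly $C^j$ in $x\ge0$, $\varphi$ and the potential.

For $x>0$ put $Y=1/p$ and $\Omega=4+Y-\frac23\beta^2$. Then

$$\phi_x=-\beta,\qquad\beta_x=(g-\beta)\Omega,\qquad Y_x=-Y\Omega. \tag{3.6}$$

The boundary is a sink with eigenvalues $-m,-\Delta,-4$. Along any solution that tends to it, $Z=e^{mx}(\phi/\varphi,\beta/\varphi,Y)$ is bounded. It obeys $Z_x=MZ+e^{-mx}Q(Z,e^{-mx})$, where $Q$ is $C^{j+1}$ and $M$ has eigenvalues $0$, $m-\Delta$ and $m-4$. Variation of constants gives a contraction on $C[x_1,\infty]$ for large $x_1$. Its fixed point is $C^j$ in the parameters and tends exponentially to $(\ell/\varphi)(1,m,0)$. The claims about $w$ follow by integrating (3.2).

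At $\varphi=0$ the scalar equation is $(1-e^{-4x})\psi_{xx}+4\psi_x+m\Delta\psi=0$. Its regular solution is (3.5), as in [14], and it has $\psi>0$, $\psi_x<0$ and $c>0$. Positivity of the first two components of $Z$ on $[0,\infty]$ is an open condition. This gives $\phi_1>0$, and compactness of $[0,b]$ gives the uniform statements. ∎

A state only feels the potential on $[0,\varphi]$. In Lemma 1, derivatives in a direction $\delta V$ are therefore bounded by the norm of $\delta V$ on $[0,\varphi]$.

The next lemma locates $\phi_1$ by a positive-energy argument in the spirit of [15].

**Lemma 2.** *If $V=-\frac43W^2+\frac12W'^2$ with $W=-\frac32-\frac m2\phi^2+\dots$ smooth, then $\phi_1$ is the first positive critical point of $V$.*

*Proof.* A state has $g(\varphi)>0$, so $\phi_1$ cannot exceed that point. Take $\varphi$ below it. As long as $\phi>0$, the average $\beta$ is positive and bounded. With $h_0=\frac49W^2$, (3.2) gives

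$$\partial_x\frac{h_0-h}{w}=\frac2{3w}\left(\tfrac23\beta W-W'\right)^2\ge0 .$$

At the horizon this ratio equals $h_0/v\ge\frac14$. Hence $w+4h\le4h_0$ everywhere, which by (3.2) means $\beta^2h\le W'^2$.

By (3.2), $h$ is bounded below away from the horizon. So $\beta\le C\phi$ there, and $\phi$ cannot vanish at finite $x$. Since $p\to\infty$, we have $\beta\to g(\phi(\infty))$, which forces $\phi(\infty)=0$. Then $h\to1$ and $\limsup\beta/\phi\le m$. If $\ell$ vanished, $e^{mx}\phi$ would decay exponentially, contradicting this bound. ∎

For the family (2.2), $\phi_1$ thus equals $\phi_{\rm FV}$ if there is a false vacuum and $\phi_{\rm last}$ if $V'<0$ throughout.

### 3.3 Response of the equation of state

We now use $\phi$ as the radial coordinate. A dot denotes $\partial_\varphi$, and $\delta$ denotes the first variation under $V\to V+\delta V$ at fixed $\varphi$. Both act at fixed $\phi$. We write $\dot\gamma\wedge\delta\gamma=\dot\ell\,\delta\theta-\dot\theta\,\delta\ell$.

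**Proposition 3.** *For branes with $\beta>0$ on $[a,\varphi]$,*

$$\delta V(\varphi)+\int_a^\varphi K_a\,\delta V\,d\phi=\frac{3V'(\varphi)}{4w}\left(\dot x\,\delta w-\dot w\,\delta x\right)\Big|_{\phi=a},\qquad K_a=-\frac{V'(\varphi)}{w(a)}\,\partial_\varphi\frac{w(a)}{\beta(\phi)w(\phi)}. \tag{3.7}$$

*On the first branch, for $\delta V=O(\phi^3)$,*

$$\boxed{\;\delta V(\varphi)+\int_0^\varphi K(\varphi,\phi)\,\delta V(\phi)\,d\phi=\frac{3V'(\varphi)}{4m\ell}\,\dot\gamma\wedge\delta\gamma=\frac{V'(\varphi)}{4TS}\left(\dot T\,\delta S-\dot S\,\delta T\right)\;} \tag{3.8}$$

*where, uniformly over the branes of Lemma 1,*

$$K=-\frac{V'(\varphi)}{TS}\,\partial_\varphi\frac{TS}{\beta w},\qquad|K|\le C_K\frac{\varphi^2}{\phi^3}. \tag{3.9}$$

*Proof.* With primes denoting $d/d\phi$, (3.2) reads

$$x'=-\frac1\beta,\qquad h'=-\frac{v-4h}\beta+\frac23\beta h,\qquad\frac{w'}w=\frac4\beta+\frac23\beta .$$

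Vary the second equation. By the constraint, the terms in $\delta\beta$ add up to $w\,\delta\beta/\beta^2=w\,\delta x'$. So for any family of solutions,

$$\left(\frac{\delta h}w-\delta x\right)'=-\frac{\delta v}{\beta w}. \tag{3.10}$$

This is a form of the familiar first-order variation of an on-shell action. At a horizon $x=h=0$ and $h'=wx'$, so the bracket vanishes there for any family of regular branes. At $\phi=a$ we obtain

$$\dot h=w\dot x,\qquad\delta h-w\,\delta x=w(a)\int_a^\varphi\frac{\delta v}{\beta w}\,d\phi. \tag{3.11}$$

The first relation implies $\partial_\varphi(\delta h-w\,\delta x)=\dot x\,\delta w-\dot w\,\delta x$. Differentiating the second and using $\beta w=-V'$ at the horizon gives (3.7).

To remove the cutoff, set $B=\dot\beta/\beta$. Then

$$K_a=\frac{V'(\varphi)}{\beta w}\left[B(x)-\int_x^{x(a)}\left(4-\tfrac23\beta^2\right)B\,dx'\right]. \tag{3.12}$$

Linearising (3.6) at fixed $\phi$ gives, with $\dot\Omega=\dot Y-\frac43\beta^2B$,

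$$B_x=\left(1-\frac{2g}\beta\right)\Omega B+\left(\frac g\beta-1\right)\dot\Omega,\qquad\dot Y_x=-\Omega\dot Y-Y\dot\Omega+Y\Omega B .$$

Since $g/\beta\to\Delta/4$, the coefficient matrix converges exponentially to a triangular matrix with eigenvalues $-(4-2m)$ and $-4$. By Lemma 1, $B=O(1/\varphi)$ for $x\le1$ and $\dot Y=O(1/\varphi)$ at $x=1$. Gronwall's inequality then yields

$$|B|\le C\varphi^{-1}e^{-(4-2m)x}.$$

We also have $|V'(\varphi)|\le C\varphi$, $\beta w\ge\phi\,e^{-4x}/C$ and $e^{mx}\le C\varphi/\phi$. Hence $|K_a|\le C_K\varphi^2/\phi^3$, uniformly in $a$.

As $a\to0$, Lemma 1 gives $\delta x=(\delta\phi|_x)/\beta\to\delta\ell/m\ell$ and $\delta\log w+4\,\delta x\to\delta\theta$. The same holds for dotted quantities. Since $TS=e^\theta\ell^{-4/m}$, dominated convergence turns (3.7) into (3.8). ∎

Two consequences will be used repeatedly.

* The curve $\gamma$ is immersed. If $\dot\gamma(\varphi)$ vanished, the left side of (3.8) would vanish for all $\delta V$, which fails for a narrow bump at $\varphi$. At $\varphi=0$ we have $\dot\ell=c$. By (3.7), the curve $(x,w)|_a$ is also immersed.
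* For $N\ge2C_K+2$, the integral operator $K$ has norm at most $1/2$ with respect to $\sup|f|/\phi^N$. So $1+K$ is inverted by its Neumann series.

### 3.4 Reconstruction procedure

Fix a target interval $[0,b]$, integers $N$ and $d$, and a step $\tau$. Tildes denote quantities computed from a trial potential.

1. **Ultraviolet data.** Compute $V_3,\dots,V_{N+6}$ from the recursion (4.1) below. Let $P$ be the resulting Taylor polynomial of degree $N-1$, and write trial potentials as $\tilde V=P+\phi^N\tilde q$. Start with $b_0=0$ and $\tilde q=\sum_{i=0}^6V_{N+i}\phi^i$.

2. **Marching.** Continue $\tilde q$ beyond $b_0$ by its Taylor polynomial of degree six at $b_0$. Replace $b_0$ by $\min(b_0+\tau,b)$ and apply one Newton step on $[0,b_0]$. Repeat until $b_0=b$.

3. **Refinement.** Double $d$, apply one Newton step on $[0,b]$, and repeat.

A *Newton step* is defined as follows. Solve the direct problem for $\tilde V$. Let $\hat\gamma(\varphi)$ be the point where the normal to the trial curve at $\tilde\gamma(\varphi)$ meets the data curve, followed continuously along the latter from the origin. Solve the linear Volterra equation

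$$(1+\tilde K)f=\mathcal R\equiv\frac{3\tilde V'}{4m\tilde\ell}\;\dot{\tilde\gamma}\wedge(\hat\gamma-\tilde\gamma) \tag{3.13}$$

by its Neumann series, and replace $\tilde q$ by $\Pi_d(\tilde q+f/\phi^N)$.

The unknown labels $\varphi$ of the data points are never used.

## 4 Results

### 4.1 High-temperature regime

By Lemma 1, near the origin the data curve is a smooth graph $\theta\sim\sum_n\theta_n\ell^n$. Let $\theta_n^0(V_3,\dots,V_{n-1})$ be the coefficient $\theta_n$ of the potential (2.1) truncated at degree $n-1$. It is computed by the standard expansion in $\varphi$ [14]. Each order of that expansion is a linear equation, with a source polynomial in the couplings and the lower orders. Thus $\theta_n^0$ is a polynomial whose coefficients are quadratures depending only on $\Delta$.

The idea of reading couplings from this expansion is due to [8], where $V_3$ and $V_4$ were extracted for $\Delta=2$. The following theorem gives the coefficient of $V_n$ at every order and shows that it never vanishes.

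**Theorem 1.** *For every admissible potential and every $n\ge3$,*

$$V_n=-\frac{3c^n}{\rho_n}\left[\theta_n-\theta_n^0(V_3,\dots,V_{n-1})\right],\qquad\rho_n=1+\int_0^\infty e^{(4-mn)x}\,\frac{d(y^n)}{dx}\,dx, \tag{4.1}$$

*and $1<\rho_n<\infty$.*

*Proof.* The hypergeometric series for $y$ has positive coefficients, so $y_x>0$. Also $y_x=O(e^{-(4-2m)x})$. The integrand in (4.1) is therefore positive and $O(e^{-(n-2)mx})$.

Interpolate linearly between the truncated potential and $V$, so that $\delta V=V_n\phi^n+O(\phi^{n+1})$. Put $\mu(\psi)=e^{4x}/|\psi_x|$, for which $\mu(1)=4/m\Delta$. By Lemma 1, $TS/\beta w$ equals $\varphi^{-1-4/m}$ times a $C^1$ function of $(\varphi,\psi=\phi/\varphi)$. At $\varphi=0$ that function is $c^{-4/m}\mu/4$. Hence

$$\varphi K(\varphi,\varphi\psi)\to K_0(\psi)=-\frac\Delta4\left[4\mu+m\frac{d(\psi\mu)}{d\psi}\right],$$

with domination supplied by (3.9). Two integrations by parts give

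$$\begin{aligned}
\frac4\Delta\left[1+\int_{\psi(X)}^1K_0\psi^n\,d\psi\right]&=(mn-4)\int_0^Xe^{4x}\psi^n\,dx+m\mu\psi^{n+1}\Big|_X\\
&=1+\int_0^Xe^{(4-mn)x}\,d(y^n)+e^{4x}\psi^n\left(\frac{m\psi}{|\psi_x|}-1\right)\Big|_X .
\end{aligned}$$

The last term is $O(e^{-(n-2)mX})$. So the left side of (3.8) is $\frac\Delta4\rho_nV_n\varphi^n+o(\varphi^n)$. Its right side is $-\left(\frac{3\Delta}4+o(1)\right)\delta\theta|_\ell$. Thus $\delta\theta_n=-\rho_nV_n/3c^n$ all along the interpolation, and integrating gives (4.1). ∎

As a check, for $\Delta=3$ we find $\rho_4=c^4$, so a quartic coupling contributes $V_4/T$ to $S$. This agrees with its logarithmic contribution to the free energy, $\int_{\pi T}dr\,r^3V_4\phi^4\simeq-V_4\log T$.

### 4.2 Near-false-vacuum regime and the first branch

**Theorem 2.** *Let $V$ be admissible and $b<\phi_1$.*

*(i) Convergence. Choose $N$, then the initial $d$, then $1/\tau$ sufficiently large. The procedure of Section 3.4 is well defined, and during refinement*

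$$\|\tilde V-V\|_{C^6[0,b]}\le C_k\,d^{-k}\qquad\text{for every }k.$$

*(ii) Uniqueness. Two admissible potentials with the same first-branch equation of state have the same $\phi_1$ and coincide on $[0,\phi_1]$.*

*(iii) Stability. For every $\kappa<1$ there are $k$, $C$ and a $C^k$ neighbourhood of $V$ in which every admissible $\tilde V$ obeys*

$$\sup_{[0,b]}|\tilde V-V|\le C\eta^\kappa,\qquad\eta\equiv\sup_{\varphi\le b}|\hat\gamma-\tilde\gamma| .$$

*Proof.* (i) Take $N\ge\max(18,2C_K+2)$ and write $V=P+\phi^Nq$. Let $\epsilon=\|\tilde q-q\|_6$ on $[0,b_0]$ be small. We may extend $\tilde q-q$ to $[0,b]$ by its Taylor polynomial, so the constants below do not depend on $b_0$. Put

$$e(\varphi)=\|V-\tilde V\|_{C^6[0,\varphi]}\le C\varphi^{N-6}\epsilon .$$

Let $\delta\tilde\gamma$ be the variation of $\tilde\gamma$ in the direction $V-\tilde V$. At equal values of $\varphi$, Lemma 1 gives

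$$|\gamma-\tilde\gamma|+|\dot\gamma-\dot{\tilde\gamma}|\le Ce,\qquad|\gamma-\tilde\gamma-\delta\tilde\gamma|\le Ce^2 .$$

Because $\gamma$ is immersed, the equation $(\gamma(\sigma)-\tilde\gamma(\varphi))\cdot\dot{\tilde\gamma}(\varphi)=0$ has a simple root with $|\sigma-\varphi|\le Ce\le\varphi$. This root is the one obtained by continuation from the origin, so $\hat\gamma=\gamma(\sigma)$. The unknown shift of label contributes only at second order:

$$\dot{\tilde\gamma}\wedge\big(\gamma(\sigma)-\gamma(\varphi)\big)=(\sigma-\varphi)\,\dot{\tilde\gamma}\wedge\dot\gamma+O(e^2)=O(e^2).$$

The factor $\tilde V'/\tilde\ell$ is bounded and $e^2\le Cb_0^6\varphi^N\epsilon^2$. So (3.8) gives

$$\left|\mathcal R-(1+\tilde K)(V-\tilde V)\right|\le Cb_0^6\,\varphi^N\epsilon^2. \tag{4.2}$$

Inverting $1+\tilde K$, we find $\|\tilde q+f/\phi^N-q\|_0\le Cb_0^6\epsilon^2$. By (3.1), the error after a Newton step satisfies

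$$\epsilon_{\rm new}\le Cd^{13}\epsilon^2+C_kd^{-k}. \tag{4.3}$$

Take $k=15$ and $d$ large. Then $\epsilon\le(d/2)^{-14}$ implies $\epsilon_{\rm new}\le d^{-14}$.

Taylor continuation over a length $\tau\le1$ turns an error $d^{-14}$ into at most $3d^{-14}+\tau\|q\|_7$. For small $\tau$ this is below $(d/2)^{-14}$. By Theorem 1 the initial error at $b_0=0$ is zero. Marching therefore reaches $b$ in finitely many steps, with error at most $d^{-14}$.

Doubling $d$ preserves the hypothesis $\epsilon\le(d/2)^{-14}$. During refinement, (4.3) then gives $\epsilon_{\rm new}\le2^{14}C\epsilon/d+C_kd^{-k}$. The factor $2^{14}C/d$ eventually falls below $2^{-k-1}$, so $\epsilon=O(d^{-k})$ for every $k$.

(ii) Take $b$ below both values of $\phi_1$, and choose parameters that work for both potentials. The iterates depend only on the data and converge to both, so the potentials agree on $[0,b]$. They then assign the same labels $\varphi$ to the common curve, so their branches end at the same value.

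(iii) Below, $\kappa_1$ and $\kappa_2$ denote exponents that tend to 1 as $k\to\infty$. Near the origin, the two graphs $\theta(\ell)$ differ by $O(\eta)$ and are bounded in $C^{k-4}$. By interpolation, their first $N$ Taylor coefficients differ by $O(\eta^{\kappa_1})$. By (4.1), so do those of the potentials.

Add to $\tilde V$ the polynomial that removes this difference. This changes $\tilde V$ and $\eta$ by $O(\eta^{\kappa_1})$. Now $\mathcal R$ is $O(\varphi^N)$, is bounded in $C^{k-5}$, and has $\|\mathcal R\|_0=O(\eta^{\kappa_1})$. Hence $\sup|\mathcal R|/\varphi^N\le\|\mathcal R\|_N\le C\eta^{\kappa_2}$, and (4.2) gives

$$\|\tilde q-q\|_0\le C\eta^{\kappa_2}+C\|\tilde q-q\|_6^2\le C\eta^{\kappa_2}+C\|\tilde q-q\|_0\,\|\tilde q-q\|_{12}.$$

In a small enough neighbourhood the last term is absorbed on the left. ∎

By Lemma 2, the theorem covers the entire potential for $\phi_M=0.8$. It does so for every $\phi_M$ above the false-vacuum threshold $\phi_M\simeq0.5808$, however close. At or below the threshold it covers the range up to the first critical point.

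Part (iii) also supports a test used in [5], namely solving the direct problem for the learned potential and comparing with the input. On the first branch, and near $V$, the mismatch in that test bounds the error in the potential.

### 4.3 False vacuum regime

Beyond $\phi_{\rm FV}$ the answer depends on the class of potentials allowed.

**Corollary.** *An admissible potential that is real-analytic on $[0,\phi_{\rm last}]$ is determined on that whole interval, among such potentials, by its equation of state. With $V_n$ given by (4.1),*

$$V(\phi)=-3-\tfrac12m\Delta\phi^2+\lim_{t\to0^+}\sum_{n\ge3}\frac{V_n\,\phi^n}{\Gamma(1+tn)}. \tag{4.4}$$

*Proof.* Mittag-Leffler summation of a Taylor series converges uniformly on compact subsets of any star-shaped domain of analyticity centred at the origin [16]. A thin neighbourhood of the interval is such a domain. ∎

For entire potentials one can set $t=0$. The benchmarks (2.2) are even polynomials of degree 12. The recursion therefore returns them exactly from $\theta_4,\theta_6,\dots,\theta_{12}$, and it returns zero at all higher orders. This includes the barrier and the true vacuum for $\phi_M=0.55$. It also includes the degenerate threshold case that [5] leaves open.

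We now show that analyticity cannot simply be dropped.

**Theorem 3.** *Let $V$ be admissible and $0<\phi_{\rm FV}<a_0<a<b<\phi_{\rm last}$. Suppose that $V>V(\phi_{\rm FV})$ on $(\phi_{\rm FV},a]$ and $V'<0$ on $[a,\phi_{\rm last})$. Let $U_0$ be any smooth function supported in $[a_0,a]$ and sufficiently small in $C^\infty$.*

*Then there is a smooth $U_1$, compactly supported in $[a,\phi_{\rm last})$ and tending to zero with $U_0$, with the following property. Every state with $\varphi\le b$ of either $V$ or $V+U_0+U_1$ is matched by a state of the other potential. The two states have the same $T$, the same $S$, and the same geometry in the region $\phi\le a_0$.*

For a false-vacuum potential of the shape studied in [5], take $a$ just past the top of the barrier. The point $a_0$ may be arbitrarily close to $\phi_{\rm FV}$, and $b$ arbitrarily close to $\phi_{\rm last}$.

The proof requires an existence result at the cutoff $\phi=a$. Fix $b<b_1<b_2<\phi_{\rm last}$. Let $\mathcal F_i$ be the space of smooth functions on $[a,b_i]$ that vanish to infinite order at $a$. These spaces are tame, by [10], Section II.1.3, and a partition of unity.

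For small $U\in\mathcal F_2$, the potential $V+U$ has $g>0$ on $[a,b_2]$. Its branes with $\varphi\in[a,b_2]$ therefore reach $\phi=a$ with $\beta>0$, and they define a curve $\Gamma_U(\varphi)=(x,w)|_a$.

Since $\Gamma_0$ is immersed, a thin immersed strip around it has coordinates $(s,\xi)$ in which $\Gamma_0(\varphi)=(\varphi,0)$. Reparametrising $\xi$, we arrange $dx\wedge dw=ds\wedge d\xi$. Then $\Gamma_U$ is a graph $\xi=F(U)(s)$ over $[a,b_1]$. Because $\Gamma_U(\varphi)$ depends only on $U$ in $[a,\varphi]$, we have $F(U)\in\mathcal F_1$.

**Lemma 4.** *Near zero, $F$ has a continuous right inverse that maps zero to zero.*

*Proof.* We first show that $F$ is smooth tame. For $a\le\phi\le\varphi$, put $L=\varphi-\phi$ and parametrise the solution by the field value $\varphi-tL$, with $t\in[0,1]$. With $G(t)=g(\varphi-tL)$ and $p=L\hat p$, (3.3) becomes

$$\hat p_t=\frac{1+L(4-\frac23\beta^2)\hat p}{\beta},\qquad\hat p(0)=0,\qquad\beta=\frac1{\hat p}\int_0^tG\,\hat p_t\,dt .$$

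Given $\beta$, the first equation is linear in $\hat p$. The last one then defines a map of $\beta$ whose Lipschitz constant is of the order of the oscillation of $G$. It is a contraction near $t=0$, and afterwards the system is a regular ODE.

No unknown appears in the argument of $G$. The solution is therefore an analytic function of $(G,L)\in C^1[0,1]\times\mathbb R$, with bounded derivatives near the compact set of unperturbed values. The chain rule and interpolation give

$$\|(x,\beta,w)\|_k\le C_k(1+\|U\|_{k+2})$$

on the closed triangle $a\le\phi\le\varphi\le b_2$. They give corresponding tame bounds for all derivatives with respect to $U$. Thus $\Gamma_U$ and $K_a$ are smooth tame functions of $U$. So is $F$, since composition and inversion of diffeomorphisms are smooth tame [10].

Let $s_U(\varphi)$ be the $s$-coordinate of $\Gamma_U$. By (3.7) and the choice of coordinates,

$$\big(DF(U)\,\delta V\big)\circ s_U=\frac{\dot s_U\,\delta\xi-\dot\xi\,\delta s}{\dot s_U}=\frac{4w(a)}{3(V+U)'\,\dot s_U}\,(1+K_a)\,\delta V. \tag{4.5}$$

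The Volterra equation $(1+K_a)f=z$ has a unique solution, with $|f(\varphi)|\le C\sup_{[a,\varphi]}|z|$ by Gronwall's inequality. Differentiating the equation and interpolating gives

$$\|f\|_k\le\|z\|_k+C_k\big(\|f\|_{k-1}+\|K_a\|_k\|f\|_0\big).$$

By induction, $\|f\|_k\le C_k(\|z\|_k+\|K_a\|_k\|z\|_0)$. So $(1+K_a)^{-1}$ preserves $\mathcal F_2$ and is tame, and hence smooth tame ([10], Theorem II.3.1.1).

Combining this inverse with a fixed tame extension operator $\mathcal F_1\to\mathcal F_2$, (4.5) provides a smooth tame family of right inverses of $DF$. The Nash-Moser theorem applies. ∎

*Proof of Theorem 3.* The idea is to work out which data at $\phi=a$ the new states must have. We join these to the unperturbed data across the gap, where no matching is required, and then apply Lemma 4.

**Step 1: the gap.** By (3.2), the quantity $\mathcal E=w+4h=v+\frac23\beta^2h$ obeys

$$\mathcal E_x=-\tfrac23\beta^2(w+8h)\le0 .$$

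Call a brane with $\varphi>\phi_{\rm FV}$ *trapped* if $\mathcal E<v(\phi_{\rm FV})$ at some point before $\phi$ reaches $\phi_{\rm FV}$. Since $\mathcal E\ge v$, a trapped brane never reaches $\phi_{\rm FV}$ and is not a state. Being trapped is an open condition on $\varphi$ and on the potential.

Branes with $\varphi\in(\phi_{\rm FV},a]$ are trapped already at the horizon, for both potentials. States with $\varphi<\phi_{\rm FV}$ do not feel the deformation. It remains to treat $\varphi\ge a$.

The untrapped branes of $V$ with $\varphi\in[a,b_1]$ form a compact set $\mathcal C$ that does not contain $a$. On $[a_0,a]$ they satisfy $\frac23\beta^2h\ge v(\phi_{\rm FV})-v(\phi)>0$ and $4h\le v(\varphi)$. They therefore cross this interval with $\beta>0$. The same holds on an open neighbourhood $O\subset(a,b_2)$ of $\mathcal C$. Choose $\chi\in C_c^\infty(O)$ equal to 1 near $\mathcal C$.

**Step 2: the required data.** For $\varphi$ near the support of $\chi$, take the values $(x,h,w)$ of the original brane at $a_0$. Integrate them back to $\phi=a$ with the potential $V+U_0$. The resulting curve of data at $a$ is $C^\infty$-close to the original one. By (3.10), applied to this family at fixed potential, it still satisfies $dh=w\,dx$.

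The form $w\,dx-\xi\,ds$ is closed on the strip. Write it as $dH$, with $H(a,0)=0$. The condition $dh=w\,dx$ becomes $d(h-H)=\xi\,ds$, and the original data have $\xi=0$ and $h=H$. The transported curve therefore has the form

$$\xi=\zeta'(s),\qquad h=H+\zeta(s),$$

where $\zeta\to0$ in $C^\infty$ as $U_0\to0$.

**Step 3: the compensating potential.** Use Lemma 4 to solve $F(U_1)=(\chi\zeta)'$. Multiply $U_1$ by a fixed cutoff that equals 1 near $[a,b_1]$ and vanishes near $b_2$. This does not change $F(U_1)$.

At $\phi=a$ the new branes obey $dh=w\,dx$, with $h=0$ at $s=a$. Hence they have $h=H+\chi\zeta$. Wherever $\chi$ is locally 1, all three values $(x,h,w)$ agree with the transported data, and the constraint then fixes $\beta>0$. Integrating outwards through $V+U_0$ returns the data of an original brane at $a_0$. The two branes coincide from there on, for as long as $\phi\le a_0$. One is a state exactly when the other is, and then (3.4) gives them the same $T$ and $S$.

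The remaining values of $s\in[a,b_1]$ form a compact set disjoint from $\mathcal C$. For small $U_0$ the corresponding new branes are trapped, so no extra states appear. Conversely, an original state with $a\le\varphi\le b$ lies in $\mathcal C$. Its transported data have $s$ close to $\varphi$, so $s<b_1$ and $\chi$ is locally 1 there. It is therefore matched. ∎

In particular, the height and position of the barrier can be changed. The deformed potential equals $V$ near the ultraviolet fixed point and near both vacua. The physical input to the loss function of [5] consists of finitely many thermal states and the values of $V$, $V'$ and $V''$ at those three points. Any such input at non-zero temperatures is reproduced exactly by an infinite-dimensional family of smooth potentials with different barriers.

## 5 Discussion

On the first branch, the inverse problem has a unique solution and a convergent construction. Large hierarchies and multivalued thermodynamics are not obstructions. The reason is that (3.8) involves only the normal displacement of the equation of state, and the coefficient of $\delta V(\varphi)$ in it never vanishes.

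Beyond a false vacuum the situation is different. Analyticity restores uniqueness and gives the exact formula (4.4). Without such an assumption, the barrier returned by a fit to data that stop short of the true vacuum reflects the prior of the fit as well as the data. Longer training or denser sampling of that range cannot remove the ambiguity. This is a rigorous counterpart, with full backreaction, of the blind region observed in [9].

The results have several limitations.

* The reconstruction assumes exact data extending to $T=\infty$, including metastable and unstable states. Theorem 2(iii) controls errors on the first branch, but we claim no stability for (4.4). The theorem does not apply to a finite temperature window such as the one used for training in [8].
* We have not estimated the constants or optimised $N$, and the constants may grow as $b\to\phi_1$. We have not implemented the procedure, so we make no claim about its running time or its behaviour at finite precision.
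* In Theorem 3, the allowed size of $U_0$ may shrink as $b\to\phi_{\rm last}$. Whether exact data all the way down to the true vacuum determine a smooth barrier remains open.
* We have not characterised which curves $S(T)$ arise from a potential, nor treated the logarithmic case $\Delta=2$.

A natural next step is to use (3.13) to refine the output of a trained network. It would also be useful to know whether the bulk viscosity, which improves the reconstruction in [8], removes the degeneracy of Theorem 3.

## References

[1] J. M. Maldacena, Adv. Theor. Math. Phys. 2 (1998) 231 [hep-th/9711200].

[2] S. S. Gubser and A. Nellore, *Mimicking the QCD equation of state with a dual black hole*, arXiv:0804.0434.

[3] P. Agrawal, G. R. Kane and V. Loladze, *Localised Horizons and Holographic Thermodynamics: Supercooling in the 1/D Expansion*, arXiv:2608.13557.

[4] Y. Bea et al., *Gravitational Duals from Equations of State*, arXiv:2403.14763.

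[5] R. Jimenez, D. Mateos, P. Protopapas, P. Solé-Vilaró, P. Tarancón-Álvarez and P. Tejerina-Pérez, *Gravitational Duals from Equations of State II: Large Hierarchies and False Vacua*, JHEP 11 (2026) 113 [arXiv:2606.30117].

[6] Y. Bea and D. Mateos, *Heating up Exotic RG Flows with Holography*, arXiv:1805.01806.

[7] U. Gürsoy, E. Kiritsis, F. Nitti and L. Silva Pimenta, *Exotic holographic RG flows at finite temperature*, arXiv:1805.01769.

[8] A. Buchel, *PINNs for $\mathcal N=2^\ast$ holography*, arXiv:2610.14461.

[9] S. Kim, *Fast holographic inversion of superconducting domes*, arXiv:2610.09938.

[10] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. 7 (1982) 65.

[11] P. Stefanov and G. Uhlmann, *Linearizing non-linear inverse problems and an application to inverse backscattering*, J. Funct. Anal. 256 (2009) 2842.

[12] T. J. Rivlin, *An Introduction to the Approximation of Functions*, Dover (1981).

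[13] U. Gürsoy, E. Kiritsis, L. Mazzanti and F. Nitti, *Holography and Thermodynamics of 5D Dilaton-gravity*, arXiv:0812.0792.

[14] A. Cherman, T. D. Cohen and A. Nellore, arXiv:0905.0903; P. M. Hohler and M. A. Stephanov, arXiv:0905.0900; A. Cherman and A. Nellore, arXiv:0905.2969.

[15] P. K. Townsend, Phys. Lett. B 148 (1984) 55.

[16] G. H. Hardy, *Divergent Series*, Oxford (1949), Chapters IV and VIII.
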